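\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Wellposedness of the modified Benjamin-Ono equation in $H^{1/2}$ from the mass flux identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kenig and Takaoka that the modified Benjamin-Ono equation is wellposed in $H^s$, $s\ge 1/2$, for data of any size.
The solution is obtained by a single contraction, so that it also depends analytically on the data.
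The local conservation of mass supplies a bilinear estimate, a smoothing effect that is insensitive to a large real drift, and the inhomogeneous maximal function estimates.
No gauge transformation, Bourgain space or Strichartz estimate is used.
\end{abstract}

\section{Introduction}

This paper is concerned with real-valued solutions of the modified Benjamin-Ono equation
\begin{equation}\label{eq:mBO}
\left\{
\begin{array}{l}
u_t+\cH u_{xx}+u^2u_x=0,\quad (x,t)\in\R^2,\\
u(x,0)=u_0(x),
\end{array}
\right.
\end{equation}
the cubic counterpart of the model of Benjamin \cite{Be} and Ono \cite{O} for internal waves.
Here $\cH$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$, and $u^2u_x$ is read as the distribution $\frac13(u^3)_x$.
Smooth solutions conserve the mass and the Hamiltonian
\begin{equation}\label{eq:con}
\int_\R u^2\,dx,\qquad \int_\R\Big(\frac12u\cH u_x+\frac1{12}u^4\Big)dx.
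\end{equation}
Since $\cH\partial_x$ has symbol $|\xi|$, these two quantities control the $H^{1/2}$-norm.
Our aim is a simple proof of the following theorem, which, apart from the analyticity, is due to C. E. Kenig and H. Takaoka \cite{KT}.

\begin{theorem}\label{thm:main}
For every $R>0$ there is $T=T(R)>0$ with the following property.
If $s\ge1/2$, $u_0\in H^s$ and $\|u_0\|_{H^{1/2}}<R$, then \eqref{eq:mBO} has exactly one solution
\[
u\in C([-T,T]:H^s)\cap X_T^s,
\]
where $X_T^s$ is the space of \cite{KT}, recalled in \eqref{eq:X} below.
The map $u_0\mapsto u$ from $\{u_0\in H^s:\|u_0\|_{H^{1/2}}<R\}$ to $C([-T,T]:H^s)$ is real-analytic, and it is Lipschitz on every subset bounded in $H^s$.
\end{theorem}

\begin{remark}
(i) In particular the solution map is $C^3$, a point left undecided in \cite[Remark 1.1]{KT}. This is false for $s<1/2$ \cite{MR1}.
\newline
(ii) The proof of Theorem \ref{thm:main} applies equally to the nonlinearity $-u^2u_x$. The sign matters only in the next corollary.
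\end{remark}

\begin{corollary}\label{cor:global}
For $s\ge1/2$ the problem \eqref{eq:mBO} is globally wellposed in $H^s$.
\end{corollary}

Local wellposedness of \eqref{eq:mBO} was proved for $s\ge1$ by C. E. Kenig and K. D. Koenig \cite{KK}.
L. Molinet and F. Ribaud treated small data in $B^{1/2}_{2,1}$ \cite{MR1}, and then all data in $H^s$, $s>1/2$ \cite{MR2}, by adapting the gauge transformation of T. Tao \cite{Ta1}.
The endpoint proof in \cite{KT} applies a separate gauge to each dyadic piece of the solution, and rests on a space-time $L^2$ estimate obtained by integrating a quartic expression by parts in time.
Z. Guo \cite{G} avoided the gauge for data small in $L^2$, using spaces that combine Bourgain norms with the smoothing effect.
This smallness cannot be arranged by rescaling, because the symmetry
\begin{equation}\label{eq:scaling}
u^\lambda(x,t)=\lambda^{-1/2}u(x/\lambda,t/\lambda^2)
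\end{equation}
preserves the mass.

Two later works are the closest to ours.
L. Tu and Y. Zhou \cite{TZ} gave a simplified proof of local wellposedness in $H^{1/2}$, based on Strichartz estimates, a dyadic decomposition, and a bilinear estimate derived from a div-curl lemma.
D. Pornnopparath \cite{P} solved derivative Schr\"odinger equations with small data in $H^{1/2}$ by a contraction in norms very similar to ours; his linear theory relies on a decomposition of the Duhamel term taken from \cite{BIKT}.

Our method is as follows.
We write $u=\phi+w$, where $\phi$ is the free evolution of the very low frequencies of $u_0$.
After rescaling, $w(0)$ is small in $H^{1/2}$, while $\phi$ is large but varies slowly.
With $\cL=\partial_t+\cH\partial_x^2$, the equation becomes
\begin{equation}\label{eq:w}
\cL w+(\phi^2w)_x=-\Big(\frac13\phi^3+\phi w^2+\frac13w^3\Big)_x.
\end{equation}
The right-hand side is small, and is handled by a trilinear estimate whose proof takes a few lines.
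The drift $(\phi^2w)_x$ is not small.
But a real drift merely changes the flux of mass, so the smoothing effect survives, and the smoothing effect in turn bounds the drift term.
This gives the following proposition, in which $Y^s$ and $Z^s$ are the spaces defined at the end of this section.

\begin{proposition}\label{prop:drift}
Let $s\ge1/2$ and $A\ge1$.
There is $\mu_0=\mu_0(s,A)\in(0,1/4]$ such that the following holds for $0<T\le1$ and $0<\mu\le\mu_0$.
Suppose that $a(x,t)$ is real, $\|a\|_{L_x^1L_T^\infty}\le A$, and the spatial Fourier transform of $a$ is supported in $[-\mu,\mu]$.
Then for all $w_0\in H^s$ and $F\in Y^s$ the problem
\[
\cL w+(aw)_x=F,\qquad w(0)=w_0
\]
has a unique solution $w\in Z^s$, and $\|w\|_{Z^s}\lesssim A(\|w_0\|_{H^s}+\|F\|_{Y^s})$.
\end{proposition}

\begin{remark}
(i) Several ideas are borrowed.
The pairing of an $L_x^2L_T^\infty$ bound with a bilinear $L^2_{xT}$ bound, and the rescaling that makes only the high frequencies small, come from \cite{KT}.
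Placing a low frequency coefficient in the linear operator goes back to N. Burq and F. Planchon \cite{BP} and S. Vento \cite{V}; the latter also takes it from the free evolution, and then removes it by a gauge.
Lemma \ref{lem:flux} is an interaction Morawetz inequality of the kind found in \cite{PV,Ta2,IT}, and is akin to the div-curl lemma of \cite{TZ}.
For free waves, the smoothing and maximal function estimates are classical \cite{KPV}.
\newline
(ii) The simplification lies in letting that one inequality, with the drift included, do nearly all the work, and in applying it only to linear equations.
In contrast with \cite{KT}, there is no gauge, integration by parts in time, fractional Leibniz rule or Christ-Kiselev lemma.
There is also no bootstrap, approximation by smooth solutions, or separate estimate for differences.
In contrast with \cite{G,P}, there is no smallness assumption and no analysis in the time frequency.
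Of the ingredients listed for \cite{TZ} (we compare only at this level), the Strichartz estimates are dropped; every space-time norm in which we bound the solution is already part of $X_T^s$.
No result from the papers above is assumed.
\end{remark}

We now fix the notation.
The letters $K,M,N$ denote dyadic numbers $1,2,4,\dots$, and the \emph{spectrum} of a function is the support of its Fourier transform in $x$.
Take an even $\psi\in C_c^\infty((-2,2))$ with $\psi=1$ on $[-1,1]$, and put $P_1=\psi(D)$ and $P_N=\psi(D/N)-\psi(2D/N)$ for $N\ge2$, where $D=-i\partial_x$.
Then $u_N=P_Nu$ has spectrum in
\[
I_1=[-2,2],\qquad I_N=\{N/2\le|\xi|\le2N\}\quad(N\ge2).
\]
Take also a real $\eta\in C_c^\infty((1/4,4))$ with $\eta=1$ on $[1/2,2]$, and put $Q_N=\eta(D/N)$.
If $v$ is real with spectrum in $I_N$, $N\ge2$, we write $v^+=Q_Nv$, so that
\[
v=2\re v^+,\qquad (\cL v)^+=Sv^+,\qquad\text{where } S=\partial_t-i\partial_x^2.
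\]

The subscript $T$ in $L_x^pL_T^q$, $L_T^qL_x^p$ and $L_{xT}^p$ refers to the time interval.
This is $[-T,T]$ in Theorem \ref{thm:main}; in the estimates it is $[0,T]$ with $0<T\le1$.
Constants implied by $\lesssim$ depend only on $s$ unless we say otherwise.
By Young's inequality in $x$, the operators $P_N$ and $Q_N$ are uniformly bounded on every $L_x^pL_T^q$, and we have Bernstein's inequality: for $f$ with spectrum in $[-\lambda,\lambda]$,
\begin{equation}\label{eq:Bern}
\|\partial_x^jf\|_{L_x^rL_T^q}\lesssim\lambda^{j+\frac1p-\frac1r}\|f\|_{L_x^pL_T^q},\qquad 1\le p\le r\le\infty,\quad j=0,1.
\end{equation}

Our function spaces consist of real functions.
The space $X_T^s$ is given by the norm
\begin{equation}\label{eq:X}
\begin{split}
\|u\|_{X_T^s}=\|u\|_{L_T^\infty H^s}+\Big(\sum_NN^{2s}\big(&N\|u_N\|_{L_x^\infty L_T^2}^2+N^{-1}\|u_N\|_{L_x^2L_T^\infty}^2\\
&+N^{-1/2}\|u_N\|_{L_x^4L_T^\infty}^2\big)\Big)^{1/2}.
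\end{split}
\end{equation}
In \cite{KT} the powers of $N$ are written as derivatives.
The two norms are equivalent: on $I_N$, $N\ge2$, those derivatives and their inverses have integrable kernels of the expected size, and at low frequency both norms reduce to $L_x^2L_T^\infty$ by \eqref{eq:Bern}.
Finally, we set
\begin{align*}
Y^s&=\Big\{F\in L_T^2H^{s-1}:\ \|F\|_{Y^s}^2=\sum_NN^{2s-1}\|F_N\|_{L_x^1L_T^2}^2<\infty\Big\},\\
Z^s&=\{u\in C([0,T]:H^s):\ \cL u\in Y^s\},\qquad\|u\|_{Z^s}=\|u(0)\|_{H^s}+\|\cL u\|_{Y^s}.
\end{align*}
By \eqref{eq:Bern} the norm of $Y^s$ dominates that of $L_T^2H^{s-1}$, and $Y^s$ is complete by Fatou's lemma.

\section{Mass flux identity}

Call a complex-valued function $v$ \emph{regular} if it has bounded spectrum and $v,v_t\in L^2_{xT}$.
Such a function lies in $H^1([0,T]:H^k)$ for every $k$, which justifies the computations below, and $\|v\|_{L_x^\infty L_T^2}$ is finite.

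Let $a(x,t)$ be real, with $a$ and $a_x$ bounded, and put $S_a=S+a\partial_x+\frac12a_x$.
For regular $v$ the product rule gives
\begin{equation}\label{eq:mass}
\partial_t|v|^2+\partial_x\big(2\im(\bar vv_x)+a|v|^2\big)=2\re(\bar vS_av).
\end{equation}
Integrating in $x$, we see that $\|v(t)\|_{L^2}^2$ varies by at most $2\|\re(\bar vS_av)\|_{L^1_{xT}}$.
In particular
\begin{equation}\label{eq:E}
\|v\|_{L_T^\infty L_x^2}^2\le E_a(v):=\|v(0)\|_{L^2}^2+2\|\re(\bar vS_av)\|_{L_{xT}^1}.
\end{equation}

\begin{lemma}\label{lem:flux}
Let $g$ and $v$ be regular and $\lambda>0$.
If $\bar gv$ has spectrum in $[\lambda,\infty)$ and $|a|\le\lambda$, then
\[
\lambda\|gv\|_{L^2_{xT}}^2\le3E_0(g)E_a(v).
\]
\end{lemma}

\begin{proof}
Let $z=\bar gv$ and
\[
J(t)=\iint_{y<x}|g(y,t)|^2|v(x,t)|^2\,dy\,dx.
\]
We apply \eqref{eq:mass} to $g$ with drift $0$, and to $v$ with drift $a$.
Since $\im(\bar zz_x)=|g|^2\im(\bar vv_x)-|v|^2\im(\bar gg_x)$, we obtain
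\[
J'(t)=\int_\R\big(2\im(\bar zz_x)+a|z|^2\big)\,dx+r(t),
\]
where
\[
r=2\iint_{y<x}\Big(\re(\bar gSg)(y)\,|v(x)|^2+|g(y)|^2\re(\bar vS_av)(x)\Big)\,dy\,dx.
\]
By Plancherel's theorem, the integral in the formula for $J'$ is at least $(2\lambda-\lambda)\|z(t)\|_{L^2}^2$.
By \eqref{eq:E}, $0\le J\le E_0(g)E_a(v)$ and $\int_0^T|r|\,dt\le2E_0(g)E_a(v)$.
Integration over $[0,T]$ finishes the proof.
\end{proof}

Taking for $g$ a stationary bump function, we get the smoothing effect.

\begin{lemma}\label{lem:smooth}
Let $v$ be regular with spectrum in $[N/4,4N]$, and let $|a|\le1/8$. Then
\begin{align}
N\|v\|_{L_x^\infty L_T^2}^2&\lesssim E_a(v),\label{eq:smooth1}\\
N\|v\|_{L_x^\infty L_T^2}&\lesssim N^{1/2}\|v(0)\|_{L^2}+\|S_av\|_{L_x^1L_T^2}.\label{eq:smooth2}
\end{align}
\end{lemma}

\begin{proof}
Fix a real Schwartz function $\chi$ with $\chi(0)=1$ and spectrum in $[-1/8,1/8]$.
Given $x_0$, let $g(x)=N^{1/2}\chi(N(x-x_0))$.
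As $g$ is real and independent of $t$, we have $\re(\bar gSg)=0$ and $E_0(g)=\|\chi\|_{L^2}^2$.
The spectrum of $gv$ lies in $[N/8,5N]$, so \eqref{eq:Bern} and Lemma \ref{lem:flux} give
\[
N\|v(x_0,\cdot)\|_{L_T^2}^2\le\|gv\|_{L_x^\infty L_T^2}^2\lesssim N\|gv\|_{L^2_{xT}}^2\lesssim E_a(v).
\]
This is \eqref{eq:smooth1}.
For \eqref{eq:smooth2}, insert $\|\bar vS_av\|_{L^1_{xT}}\le\|v\|_{L_x^\infty L_T^2}\|S_av\|_{L_x^1L_T^2}$ and solve the resulting quadratic inequality.
\end{proof}

\section{Preliminaries}

Let $Z_N$ be the set of real regular functions $v$ with spectrum in $I_N$ and $\cL v\in L_x^1L_T^2$.
For $v\in Z_N$ we put
\begin{align*}
\|v\|_{Z_N}&=\|v(0)\|_{L^2}+N^{-1/2}\|\cL v\|_{L_x^1L_T^2},\\
[v]^2&=\|v(0)\|_{L^2}^2+\|v\|_{L_x^\infty L_T^2}\|\cL v\|_{L_x^1L_T^2}.
\end{align*}
The quantity $[v]$ involves only the square root of $\|\cL v\|_{L_x^1L_T^2}$.
We will use this in the proof of uniqueness.

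\begin{lemma}\label{lem:linear}
For $v\in Z_N$ we have
\begin{gather}
\|v\|_{L_T^\infty L_x^2}+N^{1/2}\|v\|_{L_x^\infty L_T^2}\lesssim[v]\lesssim\|v\|_{Z_N},\label{eq:energy}\\
\|gv\|_{L^2_{xT}}\lesssim N^{-1/2}[g][v]\qquad(g\in Z_M,\ 2\le M\le N/8),\label{eq:bilinear}\\
\|v\|_{L_x^pL_T^\infty}\lesssim N^{1/p}\|v\|_{Z_N}\qquad(p=2,4).\label{eq:max}
\end{gather}
\end{lemma}

\begin{proof}
Since $\cH\partial_x^2$ is skew-adjoint, $\|v(t)\|_{L^2}^2\le2[v]^2$.
The bound for $\|v\|_{L_x^\infty L_T^2}$ follows from this and \eqref{eq:Bern} if $N=1$, and from \eqref{eq:smooth1} and $E_0(v^+)\lesssim[v]^2$ if $N\ge2$.
Hence $[v]^2\lesssim\|v(0)\|_{L^2}^2+N^{-1/2}[v]\,\|\cL v\|_{L_x^1L_T^2}$, which completes the proof of \eqref{eq:energy}.

For \eqref{eq:bilinear}, note that $|gv|\le4|g^+v^+|$ and that $\overline{g^+}v^+$ has spectrum in $[N/4,\infty)$, and apply Lemma \ref{lem:flux} with $a=0$.

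We turn to \eqref{eq:max}.
If $N=1$, then $\|v_t\|_{L^2_{xT}}\lesssim\|v\|_{Z_1}$ by \eqref{eq:Bern} and \eqref{eq:energy}.
The case $p=2$ follows from $\sup_t|v|\le|v(0)|+\|v_t\|_{L^2_T}$, and then the case $p=4$ from \eqref{eq:Bern}.

Let $N\ge2$.
The kernel of $e^{it\partial_x^2}Q_N$ is
\[
\kappa(x,t)=\frac N{2\pi}\int e^{i(Nx\zeta-N^2t\zeta^2)}\eta(\zeta)\,d\zeta.
\]
If $|x|\ge16N|t|$, the derivative of the phase has size at least $N|x|/2$, and two integrations by parts give $|\kappa|\lesssim N(1+N|x|)^{-2}$.
Otherwise the $L^1\to L^\infty$ decay of $e^{it\partial_x^2}$ gives $|\kappa|\lesssim|t|^{-1/2}\lesssim(N/|x|)^{1/2}$.
Thus $\kappa^*(x)=\sup_{|t|\le1}|\kappa(x,t)|$ is $O((N/|x|)^{1/2})$ everywhere and $O(N^{-1}x^{-2})$ for $|x|\ge16N$.
In particular $\|\kappa^*\|_{L^1}\lesssim N$.
By Young's inequality for $p=2$, and the Hardy-Littlewood-Sobolev inequality for $p=4$, convolution with $\kappa^*$ maps $L^{p'}$ to $L^p$ with norm $O(N^{2/p})$.

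Now take $G\in C_c^\infty(\R\times(0,T))$ with $\|G\|_{L_x^{p'}L_T^1}\le1$, and let
\[
z(t)=\int_t^Te^{i(t-t')\partial_x^2}Q_NG(t')\,dt'.
\]
Then $Sz=-Q_NG$, $z(T)=0$, and $\|z\|_{L_x^pL_T^\infty}\lesssim N^{2/p}$ by the kernel bound.
Consequently $E_0(z)\le4\|\bar zSz\|_{L^1_{xT}}\lesssim N^{2/p}$, and \eqref{eq:E} and \eqref{eq:smooth1} yield
\[
\|z(0)\|_{L^2}+N^{1/2}\|z\|_{L_x^\infty L_T^2}\lesssim N^{1/p}.
\]
Integrating $\frac d{dt}\int v^+\bar z\,dx$ over $[0,T]$, we conclude that
\[
\Big|\iint v^+\bar G\Big|=\Big|\int v^+(0)\overline{z(0)}\,dx+\iint(Sv^+)\bar z\Big|\lesssim N^{1/p}\|v\|_{Z_N}.
\]
The supremum over $G$ gives \eqref{eq:max}.
\end{proof}

Given $(u_0,F)\in H^s\times Y^s$, Duhamel's formula provides the unique $u\in C([0,T]:H^{s-1})$ with $\cL u=F$ and $u(0)=u_0$.
Its pieces $u_N$ belong to $Z_N$, and by \eqref{eq:energy} their sum converges in $C([0,T]:H^s)$.
Therefore $u\mapsto(u(0),\cL u)$ is an isomorphism of $Z^s$ onto $H^s\times Y^s$.
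In particular $Z^s$ is a Banach space, and Lemma \ref{lem:linear} shows that
\begin{equation}\label{eq:embed}
\|u\|_{X_T^s}\lesssim\Big(\sum_NN^{2s}\|u_N\|_{Z_N}^2\Big)^{1/2}\sim\|u\|_{Z^s}.
\end{equation}

\section{Proof of Proposition \ref{prop:drift}}

From \eqref{eq:Bern} we know that $a_x$ is bounded and that
\[
\|a\|_{L^\infty_{xT}}+\|a_x\|_{L_x^1L_T^\infty}\lesssim\mu A,\qquad\|a\|_{L_x^2L_T^\infty}\lesssim\mu^{1/2}A.
\]
We take $\mu_0$ so small that $|a|\le1/8$.
For $w\in Z^s$, let $\widetilde w_N=\sum_{N/4\le K\le4N}w_K$ and $b_N=\|\widetilde w_N\|_{L_x^\infty L_T^2}$.
By \eqref{eq:embed},
\begin{equation}\label{eq:b}
\sum_NN^{2s+1}b_N^2\lesssim\|w\|_{Z^s}^2.
\end{equation}
Since $\mu\le1/4$, we have $P_N(aw)=P_N(a\widetilde w_N)$, and also $w_N=P_N\widetilde w_N$.
Hence $\|P_N(aw)_x\|_{L_x^1L_T^2}\lesssim ANb_N$, so that $w\mapsto(aw)_x$ is bounded from $Z^s$ to $Y^s$.

We next prove the a priori estimate.
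Put $F=\cL w+(aw)_x$.
For $N\ge2$ the function $v=(w_N)^+$ satisfies
\[
S_av=(F_N)^+-C_N+\tfrac12a_xv,\qquad C_N=Q_NP_N(aw)_x-av_x.
\]
The kernel of $Q_NP_N\partial_x$ is $N^2k(Ny)$ for a fixed Schwartz function $k$, and
\[
C_N(x,t)=\int N^2k(Ny)\big(a(x-y,t)-a(x,t)\big)\widetilde w_N(x-y,t)\,dy.
\]
As $\|a(\cdot-y)-a\|_{L_x^1L_T^\infty}\lesssim|y|\mu A$, it follows that
\[
\|S_av\|_{L_x^1L_T^2}\lesssim\|F_N\|_{L_x^1L_T^2}+\mu Ab_N.
\]
We now move the drift to the other side and bound it by \eqref{eq:smooth2}:
\begin{align*}
\|\cL w_N\|_{L_x^1L_T^2}\le2\|Sv\|_{L_x^1L_T^2}
&\lesssim\|S_av\|_{L_x^1L_T^2}+AN\|v\|_{L_x^\infty L_T^2}\\
&\lesssim A\big(N^{1/2}\|w_N(0)\|_{L^2}+\|F_N\|_{L_x^1L_T^2}+\mu Ab_N\big).
\end{align*}
For $N=1$, H\"older's inequality suffices:
\[
\|\cL w_1\|_{L_x^1L_T^2}\lesssim\|F_1\|_{L_x^1L_T^2}+\|a\|_{L_x^2L_T^\infty}\|w\|_{L^2_{xT}}
\lesssim\|F_1\|_{L_x^1L_T^2}+\mu^{1/2}A\|w\|_{Z^s}.
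\]
Multiplying by $N^{s-1/2}$, summing the squares and using \eqref{eq:b}, we arrive at
\[
\|w\|_{Z^s}\lesssim A\big(\|w(0)\|_{H^s}+\|F\|_{Y^s}\big)+\mu^{1/2}A^2\|w\|_{Z^s}.
\]
The last term is absorbed when $\mu_0$ is small.
This proves the estimate, and with it uniqueness.

The same estimate holds for $\theta a$, $0\le\theta\le1$.
So the operators $w\mapsto(w(0),\cL w+\theta(aw)_x)$ from $Z^s$ to $H^s\times Y^s$ are bounded below uniformly in $\theta$.
They are Lipschitz in $\theta$, and the one with $\theta=0$ is invertible.
Neumann series carry the invertibility to $\theta=1$ in finitely many steps of equal length.
\qed

\section{Nonlinear estimates}

For $f\in C([0,T]:H^{1/2})$ with $f_N\in Z_N$ for all $N$, we put
\[
|f|_*=\sup_N\big(N^{1/4}[f_N]+\|f_N\|_{L_x^2L_T^\infty}\big).
\]
By Lemma \ref{lem:linear}, $|f|_*\lesssim\|f\|_{Z^{1/2}}$.
Below, $\sum_{\rm cyc}$ is the sum over the cyclic permutations of $f,g,h$.

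\begin{proposition}\label{prop:tri}
If $|f|_*$, $|g|_*$ and $|h|_*$ are finite, then
\begin{equation}\label{eq:tri1}
\|P_N(fgh)_x\|_{L_x^1L_T^2}\lesssim\sum_{\rm cyc}|g|_*|h|_*\sum_{K\ge N/8}\frac NK\,K^{1/2}[f_K].
\end{equation}
Consequently, for $s\ge1/2$ and $f,g,h\in Z^s$,
\begin{equation}\label{eq:tri2}
\|(fgh)_x\|_{Y^s}\lesssim\sum_{\rm cyc}\|f\|_{Z^s}\|g\|_{Z^{1/2}}\|h\|_{Z^{1/2}}.
\end{equation}
\end{proposition}

\begin{proof}
Expand $fgh=\sum f_Kg_Mh_{M'}$; the expansion converges in $C([0,T]:L^2)$ because $H^{1/2}\subset L^6$.
By symmetry we need only treat the terms with $M,M'\le K$, and $P_N$ annihilates these unless $K\ge N/8$.
With $\theta_M=M^{-1/4}+M/K$, we claim that
\[
\|f_Kg_M\|_{L^2_{xT}}\lesssim\theta_M|g|_*K^{-1/2}[f_K].
\]
For $2\le M\le K/8$ this follows from \eqref{eq:bilinear}.
For the other $M$ we have $\theta_M\gtrsim1$, and we use $\|f_K\|_{L_x^\infty L_T^2}\|g_M\|_{L_x^2L_T^\infty}$ and \eqref{eq:energy}.

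Now place $h_{M'}$ in $L_x^2L_T^\infty$ and $f_Kg_M$ in $L^2_{xT}$.
Exchanging the roles of $g$ and $h$ and taking the geometric mean of the two bounds, we find
\[
\|f_Kg_Mh_{M'}\|_{L_x^1L_T^2}\lesssim(\theta_M\theta_{M'})^{1/2}|g|_*|h|_*K^{-1/2}[f_K].
\]
Since $\sum_{M\le K}\theta_M^{1/2}\lesssim1$ and $P_N\partial_x$ has norm $O(N)$ on $L_x^1L_T^2$, this proves \eqref{eq:tri1}.
After multiplication by $N^{s-1/2}$, the inner sum in \eqref{eq:tri1} becomes $\sum_{K\ge N/8}(N/K)^{s+1/2}K^s[f_K]$.
Then \eqref{eq:tri2} follows from Young's inequality for sequences, \eqref{eq:energy} and \eqref{eq:embed}.
\end{proof}

The same estimate shows that nothing is lost by working in $Z^{1/2}$ rather than in $X_T^{1/2}$.

\begin{lemma}\label{lem:XZ}
Every solution $u\in C([0,T]:H^{1/2})\cap X_T^{1/2}$ of \eqref{eq:mBO} belongs to $Z^{1/2}$.
\end{lemma}

\begin{proof}
Constants here may depend on $u$.
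The pieces $u_N$ are regular, since $u^3\in C([0,T]:L^2)$.
Let
\[
c_N=N^{1/2}\|u_N(0)\|_{L^2}+N\|u_N\|_{L_x^\infty L_T^2}+\|u_N\|_{L_x^2L_T^\infty},\qquad d_N=\|\cL u_N\|_{L_x^1L_T^2}.
\]
We know that $c\in\ell^2$ and must show that $d\in\ell^2$.
H\"older's inequality gives $\|u_Ku_Mu_{M'}\|_{L_x^1L_T^2}\le K^{-1}c_Kc_Mc_{M'}$.
Expanding $u^3$ as above, we get the crude bound
\[
d_N\lesssim\sum_{K\ge N/8}\frac NK(\log2K)^2\lesssim N^{1/4}.
\]
Since $N[u_N]^2\le c_N^2+c_Nd_N$, it follows that $|u|_*<\infty$.
Let $(\Sigma d)_N=\sum_{K\ge N/8}(N/K)d_K$.
By \eqref{eq:tri1}, for every $\varepsilon>0$ we have the termwise inequality
\[
d\le C\Sigma\big(c+\sqrt{cd}\,\big)\le C(1+\varepsilon^{-1})\Sigma c+C\varepsilon\Sigma d.
\]
The operator $\Sigma$ preserves positivity, and it is bounded both on $\ell^2$ and for the norm $\sup_NN^{-1/4}|d_N|$.
Choose $\varepsilon$ so that $C\varepsilon\Sigma$ has norm at most $1/2$ on both spaces, and iterate the inequality.
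The remainder $(C\varepsilon\Sigma)^jd$ tends to zero termwise, so
\[
d\le C(1+\varepsilon^{-1})\sum_{j\ge0}(C\varepsilon\Sigma)^j\Sigma c\in\ell^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Solutions near a slowly varying free wave}

To treat all $s\ge1/2$ at once, we fix $\delta\in(0,1]$ and give $Z^s$ the equivalent norm
\[
\tn{u}=\|u\|_{Z^{1/2}}+\delta\|u\|_{Z^s}.
\]
We use the same notation for the corresponding norms on $H^s$ and $Y^s$.
By \eqref{eq:tri2} for the exponents $1/2$ and $s$,
\begin{equation}\label{eq:tri3}
\tn{(fgh)_x}\lesssim\tn{f}\,\tn{g}\,\tn{h},
\end{equation}
with a constant independent of $\delta$.

\begin{proposition}\label{prop:fix}
Let $s\ge1/2$ and $R\ge1$.
There are $\mu,\varepsilon,\rho\in(0,1)$, with $\varepsilon<\rho$ and depending only on $s$ and $R$, such that the following holds for all $T,\delta\in(0,1]$.
Let $\phi_0$ be real with $\|\phi_0\|_{L^2}\le R$ and spectrum in $[-\mu/2,\mu/2]$, and let $\phi=e^{-t\cH\partial_x^2}\phi_0$.
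If $\tn{u_0-\phi_0}<\varepsilon$, then \eqref{eq:mBO} has exactly one solution $u\in Z^s$ with $\tn{u-\phi}\le\rho$.
The map $u_0\mapsto u$ is real-analytic, and Lipschitz for the norms $\tn{\cdot}$ with a constant depending only on $s$ and $R$.
\end{proposition}

\begin{proof}
We have $\tn{\phi}\lesssim R$.
By Lemma \ref{lem:linear}, $a=\phi^2$ satisfies the hypotheses of Proposition \ref{prop:drift}, for both exponents $1/2$ and $s$, with $A=CR^2$ and $\mu$ small.
Let $\Lambda(w_0,F)$ be the resulting solution operator, so that $\tn{\Lambda(w_0,F)}\lesssim R^2(\tn{w_0}+\tn{F})$.
With $w=u-\phi$ and $w_0=u_0-\phi_0$, equation \eqref{eq:w} is equivalent to
\[
w=\Gamma(w):=\Lambda\Big(w_0,-\Big(\frac13\phi^3+\phi w^2+\frac13w^3\Big)_x\Big).
\]
The spectrum of $\phi^3$ lies in $[-3\mu/2,3\mu/2]\subset[-1,1]$, whence
\[
\tn{(\phi^3)_x}\lesssim\mu\|\phi\|_{L_x^2L_T^\infty}^2\|\phi\|_{L_x^\infty L_T^2}\lesssim\mu R^3.
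\]
Together with \eqref{eq:tri3}, this provides $B=B(s,R)\ge1$, independent of $\mu$, such that
\begin{align*}
\tn{\Gamma(0)}&\le B(\tn{w_0}+\mu),\\
\tn{\Gamma(w)-\Gamma(w')}&\le B\rho\,\tn{w-w'}\qquad\text{if }\tn{w},\tn{w'}\le\rho\le1.
\end{align*}
Take $\rho=1/(2B)$, $\varepsilon=\rho/(4B)$ and $\mu\le\varepsilon$.
Then $\Gamma$ is a $\frac12$-contraction of the closed ball of radius $\rho$ into its interior.
Its fixed point is Lipschitz in $w_0$, since $\Gamma$ is affine in $w_0$ with linear part $\Lambda(\cdot,0)$.
Moreover $\Gamma$ is a continuous polynomial in $(w_0,w)$, and its derivative in $w$ at the fixed point has norm at most $1/2$.
The analytic implicit function theorem gives the analyticity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:global}}

The symmetry $u(x,t)\mapsto u(-x,-t)$ allows us to consider only positive times, and we may assume $R\ge1$.
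For dyadic $\lambda$, the scaling \eqref{eq:scaling} shifts the Littlewood-Paley pieces, finitely many of which are merged into the lowest one.
Hence $u\in X_T^s$ if and only if $u^\lambda\in X_{\lambda^2T}^s$.

Let $\|u_0\|_{H^{1/2}}<R$, and let $\mu,\varepsilon,\rho$ be as in Proposition \ref{prop:fix}.
Define $\phi_0$ by restricting the Fourier transform of $u_0^\lambda$ to $[-\mu/2,\mu/2]$.
Then $\|\phi_0\|_{L^2}\le R$ and
\[
\|u_0^\lambda-\phi_0\|_{H^{1/2}}\lesssim\mu^{-1/2}\|u_0^\lambda\|_{\dot H^{1/2}}\le(\mu\lambda)^{-1/2}R.
\]
We fix a dyadic $\lambda=\lambda(s,R)$ so large that
\begin{equation}\label{eq:small}
\|u_0^\lambda-\phi_0\|_{H^{1/2}}\le\varepsilon/4.
\end{equation}

We begin with uniqueness, for which it is enough to take $s=1/2$ and $\delta=1$.
By continuity and time translation, it suffices to show that two solutions in $C([0,T]:H^{1/2})\cap X_T^{1/2}$ with the same data agree for a short time.
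Let $u$ be either of them.
By Lemma \ref{lem:XZ}, $u^\lambda\in Z^{1/2}$ on $[0,\tau]$ for small $\tau$.
By dominated convergence, the $Y^{1/2}$-norm of $\cL u^\lambda$ on $[0,\tau]$ tends to zero with $\tau$.
So \eqref{eq:small} gives $\tn{u^\lambda-\phi}\le\rho$ for small $\tau$, and Proposition \ref{prop:fix} shows that the two solutions coincide there.

For existence, suppose in addition that $\|u_0\|_{H^s}\le R'$, where $R'\ge1$, and take $\delta=\varepsilon/(4R')$.
As $\|u_0^\lambda-\phi_0\|_{H^s}\le\|u_0^\lambda\|_{H^s}\le R'$, we have $\tn{u_0^\lambda-\phi_0}\le\varepsilon/2$.
Proposition \ref{prop:fix} gives a solution $u^\lambda\in Z^s$ on $[0,1]$, with $\tn{u^\lambda}\le C(s,R)$.
By \eqref{eq:embed}, undoing the scaling gives a solution
\[
u\in C([0,T_s]:H^s)\cap X_{T_s}^s,\qquad T_s=T_s(R)=\lambda(s,R)^{-2},
\]
and $T_s$ does not depend on $R'$.

The same $\phi$ serves for all data $\widetilde u_0$ with $\tn{\widetilde u_0^\lambda-u_0^\lambda}<\varepsilon/2$.
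In view of uniqueness, this proves that the solution map is analytic near $u_0$, and that
\[
\tn{\widetilde u^\lambda-u^\lambda}\le C(s,R)\tn{\widetilde u_0^\lambda-u_0^\lambda}
\]
for such data.
If instead $\tn{\widetilde u_0^\lambda-u_0^\lambda}\ge\varepsilon/2$, with $\|\widetilde u_0\|_{H^{1/2}}<R$ and $\|\widetilde u_0\|_{H^s}\le R'$, the same inequality follows from the uniform bound on the two solutions.
This is the Lipschitz continuity.

It remains to make the time independent of $s$.
Let $T=T_{1/2}(R)$.
On $[0,T]$ the $H^{1/2}$-solution satisfies $\|u(t)\|_{H^{1/2}}<R_1$ for some $R_1=R_1(R)$.
We can therefore cover $[0,T]$ by a fixed number of steps of length at most $T_s(R_1)$, and apply the result in $H^s$ on each step; uniqueness identifies the solution so obtained with $u$.
Membership of $X^s_T$, analyticity, and Lipschitz continuity on bounded sets all persist through finitely many steps.
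Theorem \ref{thm:main} is proved.

Finally, the quantities \eqref{eq:con} are conserved for $H^3$-solutions by direct differentiation.
They are continuous on $H^{1/2}$, so by Theorem \ref{thm:main} and density they are conserved for all the solutions above.
Thus $\|u(t)\|_{H^{1/2}}$ stays bounded, and Theorem \ref{thm:main} can be repeated with a fixed time step.
This proves Corollary \ref{cor:global}.
\qed

\end{document}
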